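\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{defprop}[thm]{Definition-Proposition}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[A simple proof of Jiang's theorem]{A simple proof of Jiang's theorem on the smallest alpha invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang showed that $\bP^n$ is the only K-semistable Fano manifold of dimension $n$ with alpha invariant $\frac{1}{n+1}$. We give a short proof which needs neither Birkar's theorem on alpha invariants nor the theory of restricted volumes. The main tools are linear algebra and Nadel vanishing.
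\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$. A {\it Fano manifold} is a smooth projective variety $X$ with $-K_X$ ample. Its {\it alpha invariant} $\alpha(X)$, introduced by Tian \cite{Tia87} in the study of K\"ahler--Einstein metrics, measures the worst singularities of effective $\bQ$-divisors $D\sim_\bQ -K_X$.

Fujita and Odaka \cite[Theorem 3.5]{FO} showed that K-semistability forces $\alpha(X)\geq \frac{1}{\dim X+1}$. The extremal case was settled by Jiang, and the purpose of this note is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.2]{Jia}}]\label{thm main}
An $n$-dimensional K-semistable Fano manifold $X$ satisfies $\alpha(X)=\frac{1}{n+1}$ if and only if $X\cong\bP^n$.
\end{thm}

The difficulty is that $\alpha(X)$ is an infimum over an unbounded family of divisors. The proof in \cite{Jia} starts from Birkar's theorem \cite[Theorem 1.7]{Bir} that this infimum is attained when it is at most $1$. That theorem rests on the minimal model program and the boundedness of complements. The minimizing divisor is then analyzed using the differentiability of the volume function \cite{BFJ} and the theory of restricted volumes \cite{ELMNP}. Zhu \cite{Zhu} recovered Theorem \ref{thm main} from a statement in arbitrary codimension, again by way of Birkar's theorem.

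We use none of these results, nor the existence of a valuation computing $\alpha(X)$ \cite[Theorem E]{BJ}. For a K-semistable Fano manifold $X$, the argument has three steps.
\begin{enumerate}
\item If $D,G\sim_\bQ -K_X$ are effective with no common component, then the pair $(X,\frac{1}{n+1}(D+G))$ is log canonical. This is a count of sections.
\item Taking $G$ from a multiplier ideal of $D$, we find that $\alpha(X)=\frac1{n+1}$ can only happen if there are divisors $D$ with coefficients approaching $n+1$.
\item This yields a prime divisor $E$ on $X$ itself with $-K_X-(n+1)E$ pseudo-effective. K-semistability forces this class to be zero, and the theorem of Kobayashi and Ochiai applies.
\end{enumerate}

Each step draws on earlier ideas. Step (1) sharpens, for manifolds, the case $k=2$ of Zhu's bound $\alpha^{(k)}(X)\geq\frac{k}{n+1}$ \cite{Zhu}. Its proof uses bases compatible with two filtrations, as in the work of Abban and Zhuang \cite{AZ}. The construction of $G$ in Step (2) was used by Stibitz and Zhuang \cite[proof of Theorem 1.6]{SZ} to bound the alpha invariants of birationally superrigid Fano varieties; see also \cite{BJ} for a related use of multiplier ideals. The comparison of volumes in Step (3) is Jiang's. Because $E$ lies on $X$, its equality case now reduces to the binomial theorem. The further results of \cite{Jia} on singular varieties are not discussed here.

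\section{Preliminaries}

Our terminology follows \cite{Laz}. From now on $X$ is a Fano manifold of dimension $n$, and $L:=-K_X$.

A {\it prime divisor over $X$} is a prime divisor $F$ on a smooth projective variety $Y$ with a birational morphism $\sigma\colon Y\to X$. Its {\it log discrepancy} is $A(F):=1+\ord_F(K_{Y/X})$. The {\it volume} of an $\bR$-divisor $B$ on $Y$ is
$$\vol(B):=\limsup_{k\to\infty}\frac{h^0(\lfloor kB\rfloor)}{k^n/n!}.$$
It is a continuous function of the numerical class of $B$, it equals $B^n$ when $B$ is ample, and it does not decrease when a pseudo-effective class is added to $B$.

\begin{definition}
The {\it alpha invariant} $\alpha(X)$ is the largest real number $\alpha$ such that $\alpha\cdot\ord_F(D)\leq A(F)$ for all effective $\bQ$-divisors $D\sim_\bQ L$ and all prime divisors $F$ over $X$.
\end{definition}

As in \cite{Jia}, the criterion of Fujita and Li serves as the definition of K-semistability.

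\begin{defprop}[\cite{Fuj,Li}]
$X$ is {\it K-semistable} if and only if every prime divisor $F$ over $X$ satisfies
\begin{equation}\label{eq kss}
\int_0^\infty\vol(\sigma^*L-xF)\dx\leq A(F)\cdot L^n.
\end{equation}
\end{defprop}

The {\it multiplier ideal} of an effective $\bQ$-divisor $\Delta$ on $X$ is
$$\JJ(\Delta):=\sigma_*\OO_Y(K_{Y/X}-\lfloor\sigma^*\Delta\rfloor),$$
where $\sigma$ is any log resolution of $(X,\Delta)$. It is immediate from this formula that $\JJ(\Delta)$ is trivial in codimension one if $\lfloor\Delta\rfloor=0$, and that
\begin{equation}\label{eq ord}
\ord_F\JJ(\Delta)>\ord_F(\Delta)-A(F)
\end{equation}
for every prime divisor $F$ over $X$. Nadel vanishing and Castelnuovo--Mumford regularity give the following.

\begin{thm}[{\cite[Proposition 9.4.26]{Laz}}]\label{thm nadel}
Let $\Delta$ be an effective $\bQ$-divisor on $X$, let $M$ be a divisor with $M-\Delta$ ample, and let $H$ be very ample. Then $\OO_X(K_X+M+nH)\otimes\JJ(\Delta)$ is globally generated.
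\end{thm}

Projective space will be recognized by its index.

\begin{thm}[Kobayashi--Ochiai \cite{KO}]\label{thm KO}
If $L\equiv(n+1)E$ for a Cartier divisor $E$, then $X\cong\bP^n$.
\end{thm}

We also need a standard property of the pseudo-effective cone.

\begin{lem}\label{lem cone}
Every nonzero pseudo-effective class $P\in N^1(X)_\bR$ has $L^{n-1}\cdot P>0$. In particular, the effective divisors $E$ with $L^{n-1}\cdot E\leq L^n$ lie in finitely many numerical classes.
\end{lem}

\begin{proof}
We may assume $n\geq2$. Suppose that $P$ is pseudo-effective and $L^{n-1}\cdot P=0$. For $H$ ample and $k\gg0$ we have $0\leq L^{n-2}\cdot H\cdot P\leq kL^{n-1}\cdot P=0$. Since ample classes span $N^1(X)_\bR$, we get $L^{n-2}\cdot P^2=0$, so $P=0$ by the Hodge index theorem. It follows that the pseudo-effective classes with $L^{n-1}\cdot P\leq L^n$ form a compact set, which contains only finitely many lattice points.
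\end{proof}

\section{Proof of main theorem}

\begin{prop}\label{prop two}
Suppose that $X$ is K-semistable. Let $D,G\sim_\bQ L$ be effective $\bQ$-divisors with no common component. Then every prime divisor $F$ over $X$ satisfies
$$\ord_F(D)+\ord_F(G)\leq(n+1)A(F).$$
\end{prop}

\begin{proof}
Choose a positive integer $r$ and sections $s,g\in H^0(rL)$ with $\ddiv(s)=rD$ and $\ddiv(g)=rG$. Put $R_m:=H^0(mrL)$ and consider the two flags
$$R_m\supseteq sR_{m-1}\supseteq\dots\supseteq s^mR_0,\qquad R_m\supseteq gR_{m-1}\supseteq\dots\supseteq g^mR_0.$$
As for any two flags in a finite-dimensional vector space, there is a basis of $R_m$ such that each member of either flag is spanned by part of the basis (see for instance \cite[Lemma 3.1]{AZ}). Let $B_m$ be the sum of the divisors of the elements of this basis.

Exactly $\dim R_{m-i}$ basis elements are divisible by $s^i$, and the same holds for $g^i$. Hence $B_m\geq c_mD$ and $B_m\geq c_mG$, where
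$$c_m:=r\sum_{i=1}^m\dim R_{m-i}=\frac{(mr)^{n+1}}{n!}\left(\frac{L^n}{n+1}+o(1)\right).$$
Since $D$ and $G$ have no common component, $B_m\geq c_m(D+G)$.

Write $k=mr$. At most $h^0(k\sigma^*L-jF)$ basis elements vanish to order $\geq j$ along $F$. Therefore
\begin{align*}
c_m\ord_F(D+G)\leq\ord_F(B_m)&\leq\sum_{j\geq1}h^0(k\sigma^*L-jF)\\
&=k\int_0^\infty h^0\big(\lfloor k(\sigma^*L-xF)\rfloor\big)\dx.
\end{align*}
The integrand is at most $h^0(kL)=O(k^n)$, and it vanishes outside a bounded interval independent of $k$. Divide by $k^{n+1}/n!$ and let $m\to\infty$. The reverse Fatou lemma and \eqref{eq kss} give
\[
\frac{L^n}{n+1}\ord_F(D+G)\leq\int_0^\infty\vol(\sigma^*L-xF)\dx\leq A(F)\cdot L^n.\qedhere
\]
\end{proof}

\begin{cor}\label{cor coeff}
Suppose that $X$ is K-semistable. Let $1<a<n+1$ be a rational number, and assume that every effective $\bQ$-divisor $D\sim_\bQ L$ has all its coefficients less than $a$. Then $\alpha(X)>\frac{1}{n+1}$.
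\end{cor}

\begin{proof}
Fix $r$ with $rL$ very ample, and put $N:=nr$ and $t:=1/a$. Let $D\sim_\bQ L$ be effective. As $t<1$, the divisor $L-tD$ is ample. By Theorem \ref{thm nadel} with $M=L$ and $H=rL$, the sheaf $\OO_X(NL)\otimes\JJ(tD)$ is globally generated. Let $\Gamma\in|NL|$ be the divisor of a general section of it. Since $\lfloor tD\rfloor=0$, the ideal $\JJ(tD)$ is trivial in codimension one, so $\Gamma$ contains no component of $D$.

Let $F$ be any prime divisor over $X$. Proposition \ref{prop two} with $G=\frac1N\Gamma$, together with \eqref{eq ord}, gives
$$(n+1)A(F)\geq\ord_F(D)+\frac{\ord_F(\Gamma)}{N}\geq\ord_F(D)+\frac{t\ord_F(D)-A(F)}{N}.$$
That is, $(N+t)\ord_F(D)\leq\big((n+1)N+1\big)A(F)$. The numbers $N$ and $t$ do not depend on $D$ or $F$, and $t>\frac1{n+1}$. Thus
\[
\alpha(X)\geq\frac{N+t}{(n+1)N+1}>\frac1{n+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
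Proposition \ref{prop two} with $G$ general shows that $\alpha(X)\geq\frac1{n+1}$. If $X\cong\bP^n$, then a hyperplane taken with multiplicity $n+1$ shows that equality holds.

Conversely, suppose that $\alpha(X)=\frac1{n+1}$. Choose rational numbers $1<a_i<n+1$ converging to $n+1$. By Corollary \ref{cor coeff}, there are effective $\bQ$-divisors $D_i\sim_\bQ L$ and prime divisors $E_i$ on $X$ with $D_i\geq a_iE_i$. In particular $L^{n-1}\cdot E_i\leq L^n$. By Lemma \ref{lem cone}, after passing to a subsequence, all the $E_i$ are numerically equivalent to one prime divisor $E$. The class
$$P:=L-(n+1)E=\lim_{i\to\infty}(D_i-a_iE_i)\in N^1(X)_\bR$$
is then pseudo-effective. So for $0\leq x\leq1$,
\begin{equation}\label{eq vol}
\vol\big(L-(n+1)xE\big)=\vol\big((1-x)L+xP\big)\geq(1-x)^nL^n.
\end{equation}

Assume that $P\neq0$. For small $x>0$ the class $(1-x)L+xP$ is ample, so its volume is
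$$\big((1-x)L+xP\big)^n=(1-x)^nL^n+nx\,(L^{n-1}\cdot P)+O(x^2).$$
Since $L^{n-1}\cdot P>0$ by Lemma \ref{lem cone}, the inequality \eqref{eq vol} is strict for all small $x>0$. Now apply \eqref{eq kss} to $E$, for which $A(E)=1$:
$$L^n\geq(n+1)\int_0^1\vol\big(L-(n+1)xE\big)\dx>(n+1)\int_0^1(1-x)^nL^n\dx=L^n.$$
This is a contradiction. Hence $L\equiv(n+1)E$. As $X$ is smooth, $E$ is Cartier, and $X\cong\bP^n$ by Theorem \ref{thm KO}.
\end{proof}

\end{document}
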